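\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sq}{\operatorname{Sq}}

\title[Tight sphere bundles over the 2-sphere]{Tight triangulations of sphere bundles\\ over the 2-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  A triangulation of a closed connected orientable manifold is Golod exactly when it is tight, but tight triangulations are rare. Apart from spheres, the known simply connected examples are sporadic and have dimension at most 16. We show that every simple arrangement of an odd number $d\ge 5$ of pseudolines yields a tight triangulation of an $S^{d-2}$-bundle over $S^2$ with $2d+2$ vertices. This gives $2^{\Omega(d^2)}$ simply connected tight triangulations in odd dimension $d$, all attaining the lower bound of Brehm and K\"uhnel. We also determine the minimal number of vertices in a triangulation of $S^2\times S^{d-2}$, and of the twisted $S^{d-2}$-bundle over $S^2$, for every $d\ge 5$.
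\end{abstract}

\maketitle


\section{Introduction}\label{introduction}

Let $\F$ be a field, and let $K$ be a finite simplicial complex. For a set $I$ of vertices, we write $K_I$ for the subcomplex of all faces contained in $I$. The complex $K$ is \emph{$\F$-tight} if $H_*(K_I;\F)\to H_*(K;\F)$ is injective for all $I\ne\emptyset$. This notion comes from K\"uhnel's work on polyhedra of minimal total absolute curvature \cite{K2}. It also has an algebraic meaning: Iriye and Kishimoto \cite{IK} proved that a triangulation of a closed connected $\F$-orientable manifold is $\F$-tight if and only if it is $\F$-Golod, that is, its Stanley--Reisner ring over $\F$ is Golod. Their theorem reduces the search for Golod manifolds to the following older problem.

\begin{problem}
  \label{problem}
  Which closed manifolds have a tight triangulation? In particular, do infinitely many simply connected manifolds other than spheres have one?
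\end{problem}

There are infinite families of tight surfaces, and of tight connected sums of sphere bundles over the circle \cite{BDSS,DS,K1}. For simply connected manifolds, much less is known. Besides boundaries of simplices, the census of K\"uhnel and Lutz \cite{KL} contains $\mathbb{C}P^2$, the K3 surface, $S^2\times S^3$, $SU(3)/SO(3)$, $S^3\times S^3$ and 8-manifolds like the quaternionic projective plane. Gaifullin \cite{G} later found 16-manifolds like the octonionic projective plane. As far as we know, no example of higher dimension has been found.

Problem \ref{problem} is closely related to minimal triangulations. Brehm and K\"uhnel \cite{BK} proved in 1987 that a closed combinatorial $d$-manifold which is $(i-1)$-connected but not $i$-connected, where $1\le i<d/2$, has at least
\begin{equation}
  \label{BK bound}
  2d+4-i
\end{equation}
vertices. K\"uhnel and Lutz \cite{KL} conjectured that a combinatorial triangulation of $S^i\times S^{d-i}$ is tight if and only if it attains this bound, and Murai \cite{M} proved the ``only if'' part for $d-i>2i$. The case $i=1$ is well understood. One of the two $S^{d-1}$-bundles over the circle has a triangulation with $2d+3$ vertices \cite{K1}, and the minimum for the other is $2d+4$ \cite{BD,CSS}. For $i\ge 2$, the best general construction is due to Klee and Novik \cite{KN}, who triangulated $S^i\times S^{d-i}$ with $2d+4$ vertices. Smaller triangulations of $S^2\times S^2$, $S^2\times S^3$ and $S^3\times S^3$ were found by computer \cite{L}, and Wang and Zheng \cite{WZ} posed the problem of going below $2d+4$ in general.

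We answer the second question of Problem \ref{problem} affirmatively, and settle the case $i=2$ for sphere bundles. For $d\ge 4$, there are two vector bundles of rank $d-1$ over $S^2$, distinguished by the Stiefel--Whitney class $w_2=\epsilon\in\Z/2$. We denote their sphere bundles by $M^d_\epsilon$. Thus $M^d_0=S^2\times S^{d-2}$, and we call $M^d_1$ the twisted bundle. We put
\[
  \epsilon(d)=\binom{d}{2}\bmod 2=
  \begin{cases}
    0&(d\equiv 0,1\mod 4)\\
    1&(d\equiv 2,3\mod 4).
  \end{cases}
\]
A simplicial complex is \emph{3-neighborly} if any three vertices span a face. Our main result is:

\begin{theorem}
  \label{main}
  For every odd $d\ge 5$, the manifold $M^d_{\epsilon(d)}$ has a 3-neighborly combinatorial triangulation with $2d+2$ vertices which is $\F$-tight for every field $\F$. The number of isomorphism classes of such triangulations is $2^{\Omega(d^2)}$.
\end{theorem}

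The triangulations are easy to describe. Draw an odd number $d$ of lines in general position in the plane, and color the $2d$ unbounded edges $a,b,a,b,\ldots$ in cyclic order. Take the $2d$ open half-planes and the letters $a,b$ as vertices, and take the following sets as facets:
\begin{enumerate}
  \item for each region, the $d$ half-planes containing it, together with $a$ and $b$;
  \item for each unbounded edge, the $d+1$ half-planes whose closures contain it, together with its color;
  \item for each crossing point, the $d+2$ half-planes not containing it.
\end{enumerate}
We will see that this complex is a $(d+1)$-manifold, and its boundary is a triangulation as in Theorem \ref{main}. The same construction works for pseudolines, which accounts for the large number of examples.

Theorem \ref{main} shows that \eqref{BK bound} is sharp for $i=2$ in every odd dimension. Our second result gives the exact answer for both bundles in every dimension $d\ge 5$.

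\begin{theorem}
  \label{minimal}
  For $d\ge 5$, the minimal number of vertices in a triangulation of $M^d_\epsilon$ is as follows.
  \[
    \renewcommand{\arraystretch}{1.3}
    \begin{array}{c|cccc}
      d\bmod 4&0&1&2&3\\\hline
      M^d_0=S^2\times S^{d-2}&2d+3&2d+2&2d+4&2d+4\\
      M^d_1&2d+4&2d+4&2d+3&2d+2
    \end{array}
  \]
\end{theorem}

The lower bounds hold for arbitrary triangulations, and they are attained by combinatorial ones. For example, $S^2\times S^4$ needs 16 vertices, whereas Lutz \cite{L} asked whether 14 suffice. Our lower bound also applies to $M^4_1=\mathbb{C}P^2\#\overline{\mathbb{C}P^2}$, and shows that it needs 12 vertices, as conjectured in \cite{L}. Combining Theorems \ref{main} and \ref{minimal} with the results of Murai and of Iriye and Kishimoto quoted above, we get:

\begin{corollary}
  For $j\ge 5$ and a field $\F$, the following conditions are equivalent:
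  \begin{enumerate}
    \item $S^2\times S^j$ has an $\F$-tight combinatorial triangulation;
    \item $S^2\times S^j$ has an $\F$-Golod combinatorial triangulation;
    \item $j\equiv 3\bmod 4$.
  \end{enumerate}
\end{corollary}

The proofs are organized as follows. In Section \ref{labeled spheres}, we show how a cell decomposition of $S^2$, with cells labeled by finite sets, determines a triangulated disc bundle over $S^2$. In Section \ref{the complex}, we build such a sphere from an arrangement. One hemisphere is the dual complex of the arrangement, the other is the arrangement itself with complementary labels, and the two are joined by a ring of triangles. A variant with three letters gives the triangulations with $2d+3$ vertices. Section \ref{twisted} triangulates the twisted bundle with $2d+4$ vertices. In Section \ref{lower bound}, we prove the lower bounds by using Steenrod squares. These bounds also tell us which bundle an arrangement produces, and we finish the proofs in Section \ref{proofs}.


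\section{Labeled spheres}\label{labeled spheres}

This section gives a criterion for a simplicial complex to be a disc bundle over $S^2$ with tight boundary. We refer to \cite{RS} for PL topology.

Let $L$ be a compact combinatorial manifold, possibly with boundary. A non-empty face is \emph{interior} if it is not in $\partial L$, or equivalently, if its link is a sphere. The \emph{spine} of $L$ is the order complex of the poset of interior faces. It is the simplicial complement of $\partial L$ in the barycentric subdivision, so $L$ is the union of a regular neighborhood of the spine and a collar of $\partial L$. Hence $L$ collapses onto its spine, and the complement of the spine deformation retracts onto $\partial L$. We also recall that a collapsible PL manifold is a ball.

Fix $d\ge 3$. A \emph{labeled sphere} is a regular cell decomposition $P$ of $S^2$, together with an injective map $\lambda$ from the cells of $P$ to the subsets of a finite set, satisfying the following conditions.
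\begin{itemize}
  \item[(L1)] We have $|\lambda(c)|=d+2-\dim c$, and $\lambda(c)\subset\lambda(c')$ if $c'$ is a face of $c$.
  \item[(L2)] For every set $T\ne\emptyset$, the subcomplex $P(T)=\{c\mid T\subset\lambda(c)\}$ is empty or contractible.
\end{itemize}
Let $N(P)$ be the simplicial complex of all subsets of labels. It is pure of dimension $d+1$, and its facets are the labels of the vertices of $P$.

\begin{lemma}
  \label{closure}
  For each cell $c$ of a labeled sphere $P$, the complex $P(\lambda(c))$ is the closure of $c$.
\end{lemma}

\begin{proof}
  The complex $P(\lambda(c))$ is connected and contains the closure of $c$. Since $\lambda$ is injective, $c$ is its only cell of dimension $\ge\dim c$. This proves the statement for $\dim c\le 1$. Suppose $\dim c=2$. For a vertex $p$ of $P(\lambda(c))$, only two sets lie strictly between $\lambda(c)$ and $\lambda(p)$, so $p$ is in at most two edges of $P(\lambda(c))$. A connected graph with this property which contains the cycle $\partial c$ is equal to $\partial c$.
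\end{proof}

\begin{proposition}
  \label{manifold}
  For a labeled sphere $P$, the complex $N(P)$ is a combinatorial $(d+1)$-manifold with non-empty connected boundary. Its interior faces are exactly the labels, and its spine is a 2-sphere.
\end{proposition}

\begin{proof}
  Let $L$ be the link of a non-empty face $T$. We show by downward induction on $|T|$ that $L$ is a combinatorial sphere if $T$ is a label, and a combinatorial ball otherwise. This is trivial for $|T|=d+2$. If $|T|=d+1$, then $P(T)$ is a closed edge or a single vertex according as $T$ is a label or not, so $L$ is two points or one point.

  Let $|T|\le d$. By induction, $L$ is a combinatorial manifold whose interior faces are the non-empty sets $\lambda(c)-T$ for $c\in P(T)$. By Lemma \ref{closure}, inclusion of these sets is opposite to the face relation in $P$. If $T=\lambda(c)$, then $L$ is a 1-manifold whose spine is the subdivided circle $\partial c$, so $L$ is a circle. If $T$ is not a label, then the spine of $L$ is the barycentric subdivision of $P(T)$. A contractible subcomplex of a triangulated 2-sphere collapses to a tree, and hence to a point. Thus $L$ is a ball, and the induction is complete.

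  It follows that $N(P)$ is a combinatorial manifold whose spine is the barycentric subdivision of $P$. The spine has codimension $d-1\ge 2$, so its complement is non-empty and connected, and so is $\partial N(P)$.
\end{proof}

The topological type of the boundary is given by a standard argument.

\begin{lemma}
  \label{bundle}
  Let $d\ge 5$, and let $N$ be a compact PL $(d+1)$-manifold which collapses onto a 2-sphere. Then $\partial N$ is PL homeomorphic to $M^d_\epsilon$, where $\epsilon=0$ if and only if $w_2(N)=0$.
\end{lemma}

\begin{proof}
  After adding a collar, $N$ is a regular neighborhood of a 2-sphere in its interior. So $\partial N$ is simply connected by general position. The obstruction groups $H^{i+1}(N;\pi_i(PL/O))$ vanish, and so $N$ has a compatible smooth structure \cite{HM}. Represent a generator of $\pi_2(N)$ by a smoothly embedded sphere, and let $E$ be its normal bundle. By general position and excision, the complement of an open tubular neighborhood is a simply connected $h$-cobordism of dimension at least 6. Hence $\partial N$ is the sphere bundle of $E$, and $w_2(E)$ is the restriction of $w_2(N)$.
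\end{proof}

The tightness assertion in the next lemma is a variant of a criterion of Bagchi \cite{B}. We include a proof, which also covers $d=5$.

\begin{lemma}
  \label{tight}
  Let $d\ge 5$, and let $P$ be a labeled sphere such that $N=N(P)$ is 3-neighborly. Then $K=\partial N$ is 3-neighborly, has the same vertices as $N$, and is $\F$-tight for every field $\F$. Moreover, $N$ is determined by $K$.
\end{lemma}

\begin{proof}
  Interior faces of $N$ have at least $d$ vertices, so $K$ and $N$ have the same $(d-2)$-skeleton. In particular, $K$ is 3-neighborly, and $K_I$ and $N_I$ are simply connected for all $I\ne\emptyset$. Let $J$ be the complement of $I$, and take coefficients in $\F$. By Lefschetz duality,
  \[
    H_p(N,N_I)\cong H^{d+1-p}(N_J,K_J)=0\quad\text{for }p\ge 3.
  \]
  So $H_p(N_I)\to H_p(N)$ is injective for $p\ge 2$, and hence for all $p$. By comparing skeleta, $H_p(K_I)\to H_p(K)$ is injective for $p\le d-3$. For $p\ge d-2$, duality identifies $H_{p+1}(K)\to H_{p+1}(K,K_I)$ with the restriction $H^{d-p-1}(K)\to H^{d-p-1}(K_J)$. The latter is surjective, because $d-p-1\le 1$ and $K_J$ is empty or simply connected. Thus $K$ is $\F$-tight.

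  If $I$ is a minimal non-face of $N$, then $|I|\ge 4$, and $N_I$ is a sphere of dimension $|I|-2$ whose homology injects into $H_*(N)\cong H_*(S^2)$. So $|I|=4$. Hence $N$ is determined by its 3-skeleton, which is that of $K$.
\end{proof}


\section{The complex $N(\A)$}\label{the complex}

We now construct labeled spheres from arrangements. Our reference for pseudolines is \cite[Chapter 6]{BLSWZ}, and the reader may think of straight lines throughout.

Let $\A$ be a simple arrangement of $d\ge 3$ pseudolines in the plane: any two of them meet exactly once and cross there, and no three have a common point. Its cells are crossing points, open edges and open regions. We call the unbounded edges \emph{rays}. Let $\HH$ be the set of the $2d$ open half-planes bounded by the pseudolines. For a cell $c$, we put
\[
  A(c)=\{H\in\HH\mid c\subset H\}\quad\text{and}\quad A^*(c)=\HH-A(c).
\]
The set $A(c)$ determines $c$, and has $d-2+\dim c$ elements. For a ray $e$, let $-e$ be the other ray on the same pseudoline. For an unbounded region $R$, let $-R$ be the opposite unbounded region. If $R,R'$ are the regions adjacent to a ray $e$, then
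\begin{equation}
  \label{opposite}
  A(e)=A(R)\cap A(R'),\quad A^*(-e)=A(R)\cup A(R'),\quad A^*(-R)=A(R).
\end{equation}

\begin{lemma}
  \label{Levi}
  Let $U\subset\HH$ be a non-empty set of half-planes bounded by distinct pseudolines. Let $C$ be their intersection, and let $C'$ be the intersection of the opposite half-planes. Then the unbounded regions contained in $C$ are consecutive in the cyclic order. If there are none, then $C$ or $C'$ is empty.
\end{lemma}

\begin{proof}
  Each half-plane contains exactly $d$ of the $2d$ unbounded regions, and these are consecutive. This gives the first statement. Suppose $C$ and $C'$ are non-empty, and choose $p\in C$ and $p'\in C'$ off the pseudolines. By Levi's enlargement lemma, $\A$ can be extended by a pseudoline through $p$ and $p'$. It crosses the boundary of each member of $U$ between $p'$ and $p$, so its part beyond $p$ stays in $C$. Hence $C$ is unbounded.
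\end{proof}

Next, we assign a set of \emph{letters} $Q(p)$ to each point $p$ of the plane, and a letter $q(e)$ to each ray $e$. There are two cases.

\medskip
\noindent\emph{The odd case.} Let $d\ge 3$ be odd, and let $\A$ be arbitrary. We put $Q(p)=\{a,b\}$ for all $p$, and let $q(e)$ be $a$ and $b$ alternately in the cyclic order of the rays. We set $\B=\A$.

\medskip
\noindent\emph{The even case.} Let $d\ge 6$ be even, and write $d=d_1+d_2+d_3$ with each $d_i$ positive and even. Indices are taken modulo 3. Let $n_1,n_2,n_3$ be unit vectors with sum zero. We call $\ell_i=\R_{>0}n_i$ a \emph{leg}, and let $S_i$ be the open sector between $\ell_i$ and $\ell_{i+1}$. For each $i$, choose $d_i$ generic vectors $u$ close to $n_i$, and call $\{p\mid\langle u,p\rangle=1\}$ a line of class $i$. Let $\A$ consist of these $d$ lines, and let $\B$ be the subdivision of $\A$ by the three legs and the origin. We use three letters $z_1,z_2,z_3$, and put
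\[
  Q(0)=\emptyset,\qquad Q=\{z_i\}\text{ on }\ell_i,\qquad Q=\{z_i,z_{i+1}\}\text{ on }S_i.
\]

A line of class $i$ crosses $\ell_i$ once, and
\begin{equation}
  \label{outer}
  \{p\mid\langle u,p\rangle\ge 1\}\subset S_{i-1}\cup\ell_i\cup S_i.
\end{equation}
The origin, and every point of a leg before its last crossing, is inside a triangle formed by three lines of different classes. So the origin lies in a bounded region, the legs cross only bounded edges, and each leg meets just one unbounded region. These three unbounded regions are distinct by \eqref{outer}. It follows that $S_i$ contains $d_i+d_{i+1}$ rays. Going from $\ell_i$ to $\ell_{i+1}$, we give these rays the letters
\[
  z_{i+1},\,z_i,\,z_{i+1},\,z_i,\,\ldots,\,z_{i+1},\,z_i.
\]

\medskip
In both cases, $A(c)$ and $Q(c)$ are defined for every cell $c$ of $\B$, and $|A(c)|+|Q(c)|=d+\dim c$. Each ray $e$ is a cell of $\B$, and $q(e)\in Q(e)$.

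\begin{lemma}
  \label{letters}
  The following hold in both cases.
  \begin{enumerate}
    \item We have $q(e)\ne q(-e)$ for every ray $e$.
    \item If $e,f$ are the rays of an unbounded region $R$, then $q(e)\ne q(f)$. If $R$ meets a leg $\ell_i$, then neither of them is $z_i$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The rays $e$ and $-e$ are $d$ steps apart in the cyclic order, so the odd case is clear. In the even case, number the rays cyclically, starting after a leg. Since each sector contains an even number of rays, those in $S_i$ have the letter $z_{i+1}$ in odd positions and $z_i$ in even positions. The positions of $e$ and $-e$ have the same parity, and these rays lie in different sectors. This proves (1). Consecutive rays in a sector have different letters, and the rays next to $\ell_i$ have the letters $z_{i-1}$ and $z_{i+1}$. This proves (2).
\end{proof}

We construct a sphere $P_\A$ with labels in three steps. First, let $Z$ be the dual cell complex of $\B$. It is a disc with a cell $c^\vee$ of dimension $2-\dim c$ for each cell $c$ of $\B$, and its boundary edges are dual to the unbounded edges of $\B$. We put
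\[
  \lambda(c^\vee)=A(c)\cup Q(c).
\]

Second, for each ray $e$, we attach a triangle $\tau_e$ to $Z$ along $e^\vee$, and call its new vertex $p_e$. If $R,R'$ are the regions of $\A$ adjacent to $e$, then we put
\[
  \lambda(\tau_e)=A(e)\cup\{q(e)\}\quad\text{and}\quad\lambda(p_e)=A(R)\cup A(R')\cup\{q(e)\}.
\]
The two new edges, on the sides of $R$ and $R'$, get the labels $A(R)\cup\{q(e)\}$ and $A(R')\cup\{q(e)\}$. Let $Z^+$ be the resulting disc. The vertices $p_e$ cut its boundary into open arcs $s_R$, one for each unbounded region $R$ of $\A$, and $\lambda(c)\cap\HH=A(R)$ for every cell $c$ in $s_R$.

Third, let $\Delta$ be the closed disc obtained by adding a circle at infinity to the plane, so that the rays have distinct endpoints. We glue $\Delta$ to $Z^+$ along the boundary, sending the endpoint of $-e$ to $p_e$ and the arc at infinity of $-R$ to $s_R$. The cells in the interior of $\Delta$ are the cells $c$ of $\A$, and we put
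\[
  \lambda(c)=A^*(c).
\]
Then $P_\A=Z^+\cup\Delta$ is a regular cell decomposition of $S^2$, and (L1) holds by \eqref{opposite}.

\begin{lemma}
  \label{injective}
  The map $\lambda$ is injective.
\end{lemma}

\begin{proof}
  The labels without letters are the distinct sets $A^*(c)$ and, in the even case, $A(R_0)$ for the region $R_0$ containing the origin. If $A(R_0)=A^*(c)$, then $c$ is a region separated from $R_0$ by every line. By Lemma \ref{Levi}, this contradicts the boundedness of $R_0$.

  We turn to the labels with letters. A cell $c$ of $\B$ is determined by $A(c)$ and $Q(c)$, so the labels in $Z$ are distinct. The labels $\lambda(p_e)$ are distinct by \eqref{opposite}, and no other label contains a letter and both sides of a pseudoline. The remaining labels are $A(e)\cup\{q(e)\}$ and $A(R)\cup\{q(e)\}$, where $e$ and $R$ are unbounded. They are distinct by Lemma \ref{letters} (2). If one of them is $\lambda(c^\vee)$, then $c$ lies in a leg and in an unbounded cell of $\A$. So $c$ is the unbounded part of a leg, which is also excluded by Lemma \ref{letters} (2).
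\end{proof}

\begin{lemma}
  \label{contractible}
  The sphere $P=P_\A$ satisfies \textup{(L2)}.
\end{lemma}

\begin{proof}
  Write $T=U\sqcup X\ne\emptyset$, where $U\subset\HH$ and $X$ is a set of letters.

  Suppose first that $U$ contains both sides of a pseudoline. The cells whose labels contain these two half-planes form the closure of this pseudoline in $\Delta$, which is an arc with endpoints $p_e$ and $p_{-e}$. If $X\ne\emptyset$, then $P(T)\subset\{p_e,p_{-e}\}$, and it has at most one point by Lemma \ref{letters} (1). If $X=\emptyset$, then $P(T)$ is an intersection of closed subarcs of this arc. So it is empty or contractible.

  From now on, we assume that the members of $U$ are bounded by distinct pseudolines. Let $C$ be their intersection, which is the whole plane if $U=\emptyset$. It is empty or a region of a subarrangement. We write $Z(T)$, $Z^+(T)$ and $\Delta(T)$ for the intersections of $P(T)$ with $Z$, $Z^+$ and $\Delta$.

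  The complex $Z(T)$ is the union of the cells dual to those in the open set
  \[
    C_X=\{p\in C\mid X\subset Q(p)\},
  \]
  and so it is homotopy equivalent to $C_X$. We claim that $C_X$ is empty or contractible. Unless we are in the even case with $X=\{z_i\}$, the set $C_X$ is empty, or $C$, or a convex set $C\cap S_j$. So let $C_X=C\cap(S_{i-1}\cup\ell_i\cup S_i)$, and note that $C$ is convex. If $C$ meets $\ell_i$, then $C_X$ is star-shaped with respect to any point of $C\cap\ell_i$. Otherwise $0\notin C$, and so $C\subset S_{j-1}\cup\ell_j\cup S_j$ for some $j$ by \eqref{outer}. Then $C$ meets at most one of $S_{i-1}$ and $S_i$: this is clear for $j\ne i$, and follows from the connectedness of $C$ for $j=i$. Thus $C_X$ is convex, and the claim is proved.

  Let $e$ be a ray adjacent to $R$ and $R'$. If $P(T)$ contains a cell of the closed triangle $\tau_e$ outside $Z$, then it contains $p_e$. In this case, $X\subset\{q(e)\}$, and $U$ is contained in $A(R)$ or in $A(R')$ by our assumption on $U$. If it is contained in just one of them, then the triangle adds a pendant edge to $Z(T)$. If it is contained in both, then the whole triangle is in $P(T)$ by \eqref{opposite}. Hence $Z^+(T)$ collapses onto $Z(T)$. If $X\ne\emptyset$, then $P(T)=Z^+(T)$, and we are done.

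  Finally, let $X=\emptyset$, and let $C'$ be as in Lemma \ref{Levi}. Since $\A$ is simple, a cell $c$ of $\A$ satisfies $U\subset A^*(c)$ if and only if it is in the closure of $C'$. On the boundary circle, $P(T)$ is the union of the closures of the arcs $s_R$ with $R\subset C$, or equivalently, with $-R\subset C'$. So $\Delta(T)$ is the closure of $C'$ in $\Delta$, which is empty or a disc. By Lemma \ref{Levi}, either $Z^+(T)\cap\Delta(T)$ is an arc, or one of $Z^+(T)$ and $\Delta(T)$ is empty. In both cases, $P(T)=Z^+(T)\cup\Delta(T)$ is empty or contractible.
\end{proof}

Thus $P_\A$ is a labeled sphere, and we set $N(\A)=N(P_\A)$. In the odd case, this is the complex described in Section \ref{introduction}.

\begin{proposition}
  \label{N(A)}
  The complex $N(\A)$ is a combinatorial $(d+1)$-manifold which collapses onto a 2-sphere. In the even case, it has $2d+3$ vertices. In the odd case, it has $2d+2$ vertices and is 3-neighborly.
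\end{proposition}

\begin{proof}
  By Proposition \ref{manifold}, only 3-neighborliness remains to be proved. Two half-planes bounded by different pseudolines contain a common region, so they form a face with $a$ and $b$. The two sides of a pseudoline form a face with either letter by Lemma \ref{letters} (1). They also form a face with any other half-plane, because the three lie in $A^*(v)$ for the crossing point $v$ of the two pseudolines involved. It remains to consider a set $U$ of three half-planes bounded by distinct pseudolines. Three pseudolines have seven regions, so one of the sets $C$ and $C'$ in Lemma \ref{Levi} contains a region $R$ of $\A$. Then $U\subset A(R)$ or $U\subset A^*(R)$, and so $U$ is a face.
\end{proof}


\section{The twisted bundle}\label{twisted}

The aim of this section is to triangulate $M^d_1$ with at most $2d+4$ vertices. We start from three lines, and raise the dimension by the recursion behind the complexes of Klee and Novik \cite{KN}, in the form given by Wang and Zheng \cite[Section 3.2]{WZ}.

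Let $\A_3$ consist of three lines bounding a triangle. Let $x_i$ be the side of the $i$-th line containing the triangle, and let $y_i$ be the other side. For one of the two choices of $q$, the facets of $N(\A_3)$ are
\[
  abt_1t_2t_3,\qquad ax_iy_ix_{i+1}y_{i+2},\qquad bx_iy_iy_{i+1}x_{i+2},\qquad x_iy_ix_{i+1}y_{i+1}y_{i+2},
\]
where $i\in\Z/3$, $t_j\in\{x_j,y_j\}$ and $t_1t_2t_3\ne y_1y_2y_3$.

\begin{lemma}
  \label{w2}
  We have $w_2(N(\A_3))\ne 0$.
\end{lemma}

\begin{proof}
  The boundary of $N(\A_3)$ is a closed connected 3-manifold with at most eight vertices, and so it is a sphere \cite{BK}. Coning it off, we get a closed simply connected 4-manifold with $H_2\cong\Z$. Its intersection form is odd, so its $w_2$ is non-zero by the Wu formula.
\end{proof}

We call six combinatorial $m$-balls $F^\pm,G^\pm,B^\pm$ an \emph{$m$-tower} if $F^+$ and $F^-$ are disjoint and
\[
  G^+\cap G^-=F^+\cup F^-,\qquad B^+\cap B^-=G^+\cup G^-.
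\]
Given an $m$-tower, we take new vertices $v^+,v^-$ and put
\begin{equation}
  \label{recursion}
  \begin{gathered}
    \widehat{F}^\pm=v^\pm\star F^\pm,\qquad\widehat{G}^\pm=(v^\pm\star G^\pm)\cup(v^\mp\star F^\mp),\\
    \widehat{B}^\pm=(v^\pm\star B^\pm)\cup(v^\mp\star G^\mp),
  \end{gathered}
\end{equation}
where $\star$ denotes the join. Each union here consists of two $(m+1)$-balls meeting in an $m$-ball in their boundaries, so it is a ball. Moreover,
\[
  \widehat{G}^+\cap\widehat{G}^-=\widehat{F}^+\cup\widehat{F}^-,\qquad
  \widehat{B}^+\cap\widehat{B}^-=(v^+\star G^+)\cup(v^-\star G^-)=\widehat{G}^+\cup\widehat{G}^-.
\]
Hence \eqref{recursion} is an $(m+1)$-tower. Note that $\widehat{G}^+\cup\widehat{G}^-$ is a combinatorial manifold, being two balls glued along two disjoint balls in their boundaries. Note also that $\widehat{B}^+\cup\widehat{B}^-=(v^+\star B^+)\cup(v^-\star B^-)$.

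\begin{lemma}
  \label{tower}
  There is a 3-tower on eight vertices such that $(v^+\star B^+)\cup(v^-\star B^-)$ is a subdivision of $N(\A_3)$.
\end{lemma}

\begin{proof}
  Rename $a,y_1,x_1,x_2,y_2,b,x_3,y_3$ as $1,2,3,4,5,6,v^+,v^-$. Subdivide the edge $v^+v^-$ by a vertex $0$, and then the edge $01$ by a vertex $7$. The result is $(v^+\star B^+)\cup(v^-\star B^-)$, where
  \begin{align*}
    G^+&=\langle 1357,0357,0235,0245,0246\rangle,&B^+&=G^+\cup G^-\cup\langle 1245,1256,2356\rangle,\\
    G^-&=\langle 0246,1246,1346,1356,1357\rangle,&B^-&=G^+\cup G^-\cup\langle 1234,2345,3456\rangle,
  \end{align*}
  and the brackets list facets. The complexes $B^\pm$ are balls, as they are links of boundary vertices. So are $G^\pm$, since each listed facet is attached to the previous one along a triangle and brings a new vertex. The vertices of $G^\pm$ of each parity span one of $F^+=\langle 1357\rangle$ and $F^-=\langle 0246\rangle$. The edges joining an odd and an even vertex are $03,05,07,23,25,45$ in $G^+$, and $12,14,16,34,36,56$ in $G^-$. So $G^+\cap G^-=F^+\cup F^-$. Finally,
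  \[
    \langle 1245,1256,2356\rangle\cap\langle 1234,2345,3456\rangle=\langle 124,245,235,356\rangle\subset G^+\cup G^-,
  \]
  and so $B^+\cap B^-=G^+\cup G^-$.
\end{proof}

\begin{proposition}
  \label{2d+4}
  For $d\ge 5$, the manifold $M^d_1$ has a combinatorial triangulation with at most $2d+4$ vertices.
\end{proposition}

\begin{proof}
  Apply \eqref{recursion} repeatedly to the tower of Lemma \ref{tower}, and let $N_m=B^+\cup B^-$ for the resulting $m$-tower. It has $2m+2$ vertices. We claim that for $m\ge 4$, the complex $N_m$ is a combinatorial manifold which collapses onto a 2-sphere and has $w_2\ne 0$. For $m=4$, this follows from Proposition \ref{N(A)} and Lemmas \ref{w2} and \ref{tower}.

  Assume the claim for $m$. The complex $N_{m+1}$ consists of the balls $v^\pm\star B^\pm$ glued along the $m$-manifold $G^+\cup G^-$ in their boundaries, so it is a combinatorial manifold. The cone on a ball $B$ is PL homeomorphic to $B\times[0,1]$ relative to $B=B\times 0$. Hence
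  \[
    N_{m+1}\cong(B^+\times[0,1])\cup(B^-\times[-1,0])\subset N_m\times\R.
  \]
  So $N_{m+1}$ collapses onto $N_m$, and it embeds in $N_m\times\R$ with codimension zero by a homotopy equivalence. This proves the claim. By Lemma \ref{bundle}, $\partial N_{d+1}$ is the required triangulation.
\end{proof}


\section{The lower bound}\label{lower bound}

Throughout this section, homology and cohomology have coefficients in $\Z/2$. We combine two classical tools from the theory of embeddings: the deleted join, and Thom's use of the instability of Steenrod squares \cite{T}. We need the latter in the following form.

\begin{lemma}
  \label{Thom}
  Let $X$ and $W$ be closed smooth manifolds with $\dim X-\dim W=k\ge 0$, and let $Y\subset X$ be a compact subpolyhedron. Let $f\colon W\to Y$ be a map such that $f_*[W]$ vanishes in $H_*(X)$, and put $\nu=f^*w(X)\cdot w(W)^{-1}$. Then $\langle\nu_i\cdot f^*y,[W]\rangle=0$ for all $i\ge k$ and $y\in H^{\dim W-i}(Y)$.
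\end{lemma}

\begin{proof}
  Let $O$ be an open regular neighborhood of $Y$, and consider the Gysin map
  \[
    f_!\colon H^*(W)\to H_c^{*+k}(O)\cong H^{*+k}(X,X-O).
  \]
  By assumption, $f_!(1)$ vanishes in $H^k(X)$, so it is the coboundary of a class in $H^{k-1}(X-O)$. Hence $\Sq^if_!(1)=0$ for $i\ge k$. On the other hand, $\Sq^if_!(1)=f_!(\nu_i)$ by the Riemann--Roch formula for Steenrod squares \cite{AH}. Since $y$ extends to $O$, we get $\langle\nu_i\cdot f^*y,[W]\rangle=\langle f_!(\nu_i)\cdot y,[O]\rangle=0$.
\end{proof}

Let $d\ge 4$, and let $E$ be the vector bundle of rank $d-1$ over $S^2$ with sphere bundle $M^d_\epsilon$. The vector bundle over $S^2$ with fiber $E_x\oplus E_{-x}\oplus\R$ at $x$ has the free involution
\[
  (x,\xi,\xi',s)\mapsto(-x,\xi',\xi,-s).
\]
The quotient is a vector bundle $\eta$ of rank $2d-1$ over $\R P^2$. Let $W$ be the sphere bundle of $\eta$, which is a closed $2d$-manifold, and let $\widetilde{W}$ be its double cover lying over $S^2$. We write $\alpha$ for the generator of $H^1(\R P^2)$ and for its pullback to $W$.

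\begin{lemma}
  \label{w(W)}
  We have $w(W)=(1+\alpha)^{d+3}(1+\epsilon\alpha^2)$.
\end{lemma}

\begin{proof}
  If $E$ is trivial, then $\eta$ is the sum of a trivial bundle and $d$ copies of the canonical line bundle. In general, $E$ is obtained from the trivial bundle by regluing over a small disc along a loop in $SO(d-1)$, which is essential if and only if $\epsilon=1$. Then $\eta$ changes by regluing over a disc in $\R P^2$ along the same loop, which adds $\epsilon\alpha^2$ to $w_2(\eta)$. So $w(\eta)=(1+\alpha)^d(1+\epsilon\alpha^2)$. Since $TW\oplus\R$ is the pullback of $T\R P^2\oplus\eta$, the statement follows.
\end{proof}

Now let $K$ be any triangulation of $M^d_\epsilon$, with vertex set $V$ of size $n$. Let $\Gamma\subset\R^V$ be the set of non-negative vectors whose supports are faces of $K$. This is the infinite cone on $K$. The group $\Z/2$ acts on
\[
  \Omega=(\Gamma\times\Gamma\times\R)-\{0\}\quad\text{by}\quad(g,h,s)\mapsto(h,g,-s).
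\]
Let $\Omega_0\subset\Omega$ be the subspace where $g$ and $h$ have disjoint supports. The action on $\Omega_0$ is free.

\begin{lemma}
  \label{embedding}
  The map $\Phi\colon\Omega_0\cup\{0\}\to\R^V$ given by $\Phi(g,h,s)=g-h+s(1,\ldots,1)$ is injective.
\end{lemma}

\begin{proof}
  Suppose $\Phi(g,h,s)=\Phi(g',h',s')$. If $s=s'$, then $g=g'$ and $h=h'$ by the disjointness of supports. If $s>s'$, then $g'-h'>g-h$ in every coordinate, so the supports of $g'$ and $h$ cover $V$. Then $V$ is the disjoint union of two faces, and the complement of each of these simplices in $K$ deformation retracts onto the other. So $K$ is covered by two contractible open sets, and all products of classes of positive degree vanish. This contradicts Poincar\'e duality, since $H^2(K)\ne 0$.
\end{proof}

The map $\Phi$ is positively homogeneous and turns the involution into $-1$. So it identifies the quotient of $\Omega_0$ by $\Z/2$ and positive scalars with a compact subpolyhedron $Y\subset\R P^{n-1}$.

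\begin{lemma}
  \label{map}
  There are a map $f\colon W\to Y$ and a class $\gamma\in H^{2d-2}(Y)$ such that $f$ pulls back the generator of $H^1(\R P^{n-1})$ to $\alpha$, and $\langle\alpha^2\cdot f^*\gamma,[W]\rangle=1$.
\end{lemma}

\begin{proof}
  Extend a homeomorphism $M^d_\epsilon\to K$ to a positively homogeneous map $\kappa\colon E\to\Gamma$, and define an equivariant map
  \[
    \phi\colon\widetilde{W}\to\Omega,\quad(x,\xi,\xi',s)\mapsto(g,h,s)=(\kappa(\xi),\kappa(\xi'),s).
  \]
  The fibers of $M^d_\epsilon$ over $x$ and $-x$ are disjoint, so $g=h$ only if both are zero. Let $g\wedge h$ be the coordinatewise minimum. Then
  \[
    (g-t(g\wedge h),\,h-t(g\wedge h),\,s)\qquad(0\le t\le 1)
  \]
  is an equivariant homotopy in $\Omega$ from $\phi$ to a map into $\Omega_0$. Let $f\colon W\to Y$ be the induced map. The statement on $H^1$ follows from equivariance.

  Since $d-1>2$, the Euler class of $E$ vanishes, and so there is a class $v\in H^{d-1}(\Gamma,\Gamma-\{0\})\cong H^{d-2}(K)$ whose pullback to each pair $(E_x,E_x-\{0\})$ is the generator. Multiplying Steenrod's external square of $v$ \cite[Chapter VII]{SE} by the Thom class of the sign representation $\R$, we obtain a class in Borel cohomology
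  \[
    \Theta\in H_{\Z/2}^{2d-1}(\Gamma\times\Gamma\times\R,\Omega).
  \]
  Its underlying class is $v\times v\times\iota$, where $\iota$ generates $H^1(\R,\R-\{0\})$. The space $\Gamma\times\Gamma\times\R$ is contractible and $\Omega$ has a fixed point, so the restriction $H^*_{\Z/2}(\Gamma\times\Gamma\times\R)\to H^*_{\Z/2}(\Omega)$ is injective. Hence $\Theta$ is the coboundary of some $\theta\in H^{2d-2}_{\Z/2}(\Omega)$. Let $\gamma$ be its restriction to $H^{2d-2}_{\Z/2}(\Omega_0)\cong H^{2d-2}(Y)$.

  We have $f^*\gamma=\phi^*\theta$. The class $v\times v\times\iota$ pulls back to the generator for each vector space $E_x\oplus E_{-x}\oplus\R$ relative to the complement of zero. So $f^*\gamma$ is non-zero on the fiber $S^{2d-2}$ of $W\to\R P^2$, and $\alpha^2\cdot f^*\gamma\ne 0$ by the Leray--Hirsch theorem.
\end{proof}

\begin{proposition}
  \label{obstruction}
  Let $d\ge 4$, and suppose that $M^d_\epsilon$ has a triangulation with $n$ vertices. Then $n\ge 2d+2$. If $n=2d+2$, then $d$ is odd. If $n\le 2d+3$, then $\epsilon=\epsilon(d)$.
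\end{proposition}

\begin{proof}
  We can increase $n$ by subdividing facets, so it is enough to consider $2d+1\le n\le 2d+3$. Since $\alpha^{2d}=0$, the class $f_*[W]$ vanishes in $H_*(\R P^{n-1})$. So Lemma \ref{Thom} applies to $X=\R P^{n-1}$ with $k=n-2d-1$. By Lemma \ref{w(W)} and $\alpha^3=0$,
  \[
    \nu=(1+\alpha)^{n-d-3}(1+\epsilon\alpha^2).
  \]
  By Lemma \ref{map}, the class $\alpha^{2-k}\cdot f^*\gamma$ is pulled back from $Y$, and its product with $\alpha^k$ is non-zero. Hence the coefficient of $\alpha^k$ in $\nu$ vanishes. This coefficient is
  \[
    1\quad(n=2d+1),\qquad d-1\quad(n=2d+2),\qquad\binom{d}{2}+\epsilon\quad(n=2d+3)
  \]
  modulo 2, and the three statements follow.
\end{proof}


\section{Proofs of Theorems \ref{main} and \ref{minimal}}\label{proofs}

It remains to put the constructions and the lower bound together.

\begin{proposition}
  \label{type}
  For $d\ge 5$, the complex $\partial N(\A)$ is a combinatorial triangulation of $M^d_{\epsilon(d)}$ in both the odd and the even case.
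\end{proposition}

\begin{proof}
  By Proposition \ref{N(A)} and Lemma \ref{bundle}, $\partial N(\A)$ is a combinatorial triangulation of some $M^d_\epsilon$ with at most $2d+3$ vertices. Then $\epsilon=\epsilon(d)$ by Proposition \ref{obstruction}.
\end{proof}

\begin{proof}
  [Proof of Theorem \ref{main}]
  Let $\A$ be any simple arrangement of $d$ pseudolines, where $d\ge 5$ is odd. By Propositions \ref{N(A)} and \ref{type} and Lemma \ref{tight}, $\partial N(\A)$ is a 3-neighborly combinatorial triangulation of $M^d_{\epsilon(d)}$ with $2d+2$ vertices, and it is $\F$-tight for every field $\F$.

  To count these triangulations, identify $\HH$ with a fixed set of $2d$ elements. By Lemma \ref{tight}, $\partial N(\A)$ determines $N(\A)$. The facets of $N(\A)$ containing $a$ and $b$ give the sign vectors of all regions, and hence the combinatorial type of $\A$. There are $2^{\Omega(d^2)}$ combinatorial types of simple arrangements \cite[Section 9]{Kn}, while an isomorphism class contains at most $(2d+2)!=2^{O(d\log d)}$ complexes on a fixed vertex set. Thus we obtain $2^{\Omega(d^2)}$ isomorphism classes.
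\end{proof}

\begin{proof}
  [Proof of Theorem \ref{minimal}]
  Suppose $\epsilon=\epsilon(d)$. By Proposition \ref{obstruction}, a triangulation of $M^d_\epsilon$ has at least $2d+2$ vertices if $d$ is odd, and at least $2d+3$ if $d$ is even. These numbers are attained by Propositions \ref{N(A)} and \ref{type}. Suppose $\epsilon\ne\epsilon(d)$. Then at least $2d+4$ vertices are needed by Proposition \ref{obstruction}. This number is attained by the triangulation of Klee and Novik \cite[Theorems 1.1 and 1.2]{KN} if $\epsilon=0$, and by Proposition \ref{2d+4} if $\epsilon=1$.
\end{proof}


\end{document}
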